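\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A short proof of comparison for unbounded solutions]
{A short proof of the comparison principle for unbounded solutions of
parabolic problems with superlinear gradient growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the comparison results of Leonori and Magliocca for
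unbounded renormalized sub and supersolutions of the Cauchy--Dirichlet problem for
\[
u_t-\dv a(t,x,\nabla u)=H(t,x,\nabla u),
\]
where the operator is of $p$-Laplace type, $1<p<N$, and $H$ grows like
$|\nabla u|^q$ with $q<p$. Only bounded test functions are used, and data in
$L^\sigma$ and in $L^1$ are handled together. For linear operators the proof also
shows that the convexity of $H$ is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be bounded and open, let $T>0$, and put
$Q_t=(0,t)\times\Omega$. This paper concerns the comparison of sub and
supersolutions of
\begin{equation}\label{P}
\begin{cases}
u_t-\dv a(t,x,\nabla u)=H(t,x,\nabla u)&\text{in }Q_T,\\
u=0&\text{on }(0,T)\times\partial\Omega,\\
u(0)=u_0&\text{in }\Omega.
\end{cases}
\end{equation}
The basic example is $u_t-\Delta_pu=|\nabla u|^q+f$, with $q<p$ and with $u_0$ and
$f$ in Lebesgue spaces. Solutions are then unbounded and need not be unique, see
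\cite{BASW} and \cite[Appendix]{LM}. One therefore works in the class where
existence is known \cite{Ma}: a suitable power of $u$ must have finite energy.

For stationary equations, comparison has been obtained by a change of unknown
\cite{BaM} and by linearization \cite{BMMP,ABM}. Barles and Porretta \cite{BaP}
proved it in the class just described, using linearization for small $q$ and the
convexity of $H$ for large $q$. Their methods were extended in \cite{Po,LP}.

In the parabolic setting, slowly growing gradient terms are treated in
\cite{DNFG,Feo}. The superlinear case is due to Leonori and Magliocca \cite{LM},
who state eight comparison theorems according to the values of $p$ and $q$. They
truncate the subsolution $u$ and the supersolution $v$ at height $n$ and test with
a power of the difference. Since this test function grows with $n$, all the
truncation errors must be shown to vanish at a definite rate. Integrable data
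require other test functions and other estimates. Altogether six proofs are given.

We recover these theorems from the following observation. If $w=u-v$ and
$\kappa=q/(p-q)$, Young's inequality gives
\[
|\nabla w|^q\phi(w)\le\tfrac12|\nabla w|^p\phi'(w)
+C\,\big|(\phi^{-1/\kappa})'(w)\big|^{-\kappa}.
\]
The last term does not change if a constant is added to $\phi^{-1/\kappa}$, and
adding a positive constant makes $\phi$ bounded. So the estimate that one would
formally get from $\phi(w)=w_+^{\tau-1}$ can be derived, for every $\tau>1$, from
bounded test functions (Proposition \ref{key}). No rate is needed for the
truncation errors, and integrable data just correspond to $\tau$ close to $1$. The
theorems for nonlinear operators then follow from one application of Sobolev's
inequality.

For linear operators we do not use the convexity method. We add a convex function of
$v$ to a convex function of $u-v$, so that the diffusion controls both $\nabla v$
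and $\nabla(u-v)$, and we compare the sum with the solution of a linear problem.
This gives comparison for locally Lipschitz $H$ up to $q<2$, whereas the Lipschitz
results of \cite{LM} stop at $q=2-\frac{N}{N+2}$.

Several ingredients are borrowed. The truncation step is the one of Blanchard and
Murat \cite{BlM}. Replacing a power by a tamer approximation is in the spirit of
Brezis and Kato \cite{BK}. The weighted H\"older inequality for $p<2$ is used in
\cite{ABM,Feo,LM}, and the perturbation of $v$ for $p>2$ is taken from \cite{LM}.
In the linear case, multiplying $u-v$ by a large constant plays the role of the
factor $1/\eps$ in \cite{BaP,LM}, and the optimization of a pointwise bound over a
free parameter is Hedberg's device \cite{He}. No result of \cite{LM} is used. Apart
from textbook inequalities we rely only on Aronson's Gaussian bound and on two
classical estimates for the heat kernel, and these are needed only in
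Section \ref{sec:lin}.

Section \ref{sec:st} contains the statements and Section \ref{sec:tools} the tools.
The proofs are in Section \ref{sec:sing} for $1<p\le2$ and in Section \ref{sec:deg}
for $2\le p<N$. The Appendix shows that the monotonicity of the operator cannot be
omitted when $p>2$.

\section{Assumptions and statements of the results}\label{sec:st}

Let $1<p<N$ and let $a$ and $H$ be Carath\'eodory functions. We often omit the
variables $(t,x)$. Structural inequalities are meant for a.e.\ $(t,x)\in Q_T$ and
all $\xi,\eta\in\R^N$. As in \cite[Section 2]{LM}, we assume throughout that
\begin{gather}
(a(\xi)-a(\eta))\cdot(\xi-\eta)\ge
\alpha\,(|\xi|^2+|\eta|^2)^{\frac{p-2}2}|\xi-\eta|^2,\label{mon}\\
|a(\xi)|\le\beta\,(\ell+|\xi|^{p-1}),\qquad a(0)=0,\label{gro}
\end{gather}
with $\alpha,\beta>0$ and $\ell\in L^{p'}(Q_T)$. We write
$T_n(s)=\max\{-n,\min\{s,n\}\}$.

\begin{definition}\label{def}
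Let $u\in C([0,T];L^1(\Omega))$ be such that $T_n(u)\in L^p(0,T;W^{1,p}_0(\Omega))$
for all $n>0$, and define $\nabla u=\nabla T_n(u)$ on $\{|u|<n\}$. We call $u$ a
renormalized \emph{subsolution with right hand side} $h\in L^1(Q_T)$ if
\begin{equation}\label{ren}
S(u)_t\le\dv\big(S'(u)a(\nabla u)\big)-S''(u)\,a(\nabla u)\cdot\nabla u+S'(u)h
\qquad\text{in }\mathcal D'(Q_T)
\end{equation}
for every $S\in W^{2,\infty}(\R)$ with $S'\ge0$ compactly supported. For a
\emph{supersolution} the inequality is reversed. If $h=H(t,x,\nabla u)\in L^1(Q_T)$
we speak of a sub or supersolution of \eqref{P}.
\end{definition}

The sub and supersolutions of \cite[Definition 2.1]{LM} have these properties. Their
initial data matter only through $u(0)\le u_0\le v_0\le v(0)$, so we simply assume
$u(0)\le v(0)$.

For $p-1<q<p$ we set
\[
q_0=p-\frac N{N+1},\qquad \sigma=\frac{N(q-p+1)}{p-q},\qquad
\kappa=\frac q{p-q}=p-1+\frac{p\sigma}N .
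\]
Then $\sigma>1$ if and only if $q>q_0$, and $\sigma\le2$ if and only if
$q\le p-\frac N{N+2}$. The \emph{uniqueness class} $\cU_q$ is defined by
\begin{align}
&u\in L^\infty(0,T;L^\sigma(\Omega)),\quad
\iint_{Q_T}(1+|u|)^{\sigma-2}|\nabla u|^p<\infty&&\text{if }q>q_0,\label{C}\\
&\lim_{n\to\infty}\frac1n\iint_{\{n<|u|<2n\}}|\nabla u|^p=0&&\text{if }q<q_0.\label{E}
\end{align}
Condition \eqref{E} is the one imposed in \cite{LM} for $q<q_0$. For $q>q_0$ that
paper asks that $u\in C([0,T];L^\sigma(\Omega))$ and
$(1+|u|)^{\gamma-1}u\in L^p(0,T;W_0^{1,p}(\Omega))$ with $\gamma=(\sigma+p-2)/p$,
which implies \eqref{C}. Note also that \eqref{C} implies \eqref{E}, because
$\sigma>1$.

\subsection{Assumptions for $1<p\le2$}
Here we suppose that, for some $c>0$ and $g\ge0$,
\begin{equation}\label{lip}
|H(\xi)-H(\eta)|\le c\,\big(g+|\xi|^{q-1}+|\eta|^{q-1}\big)|\xi-\eta| .
\end{equation}

\begin{theorem}\label{A}
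Let $1<p\le2$, $1\le q\le p-\frac N{N+2}$ and $q\ne q_0$. Assume \eqref{lip} with
$g\in L^d(Q_T)$, where
\[
d=\frac{N(q-p+1)+2q-p}{q-1}\quad\text{if }q>q_0,\qquad
d>\frac{q_0}{q_0-1}\quad\text{if }q<q_0
\]
($d=\infty$ in the first case if $q=1$). If $u,v\in\cU_q$ are a subsolution and a
supersolution of \eqref{P} with $u(0)\le v(0)$, then $u\le v$ in $Q_T$.
\end{theorem}

For $p=2$ both fractions equal $N+2$. Theorem \ref{A} contains Theorems 2.5, 2.7,
2.10 and 2.11 of \cite{LM}, and it needs no growth condition on $H$.

\subsection{Assumptions for $p=2$ and linear operators}
Let $a(t,x,\xi)=A(t,x)\xi$, where the matrix $A$ is bounded and measurable and
$A\xi\cdot\xi\ge\alpha|\xi|^2$. For $q>q_0$ we consider functions $f\ge0$ with
\begin{equation}\label{F}
f\in L^r(0,T;L^m(\Omega)),\qquad 1\le r,m<\infty,\qquad
\frac Nm+\frac2r\le2+\frac N\sigma .
\end{equation}

\begin{theorem}\label{B}
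Let $a=A\xi$ and $q_0<q<2$. Assume that $|H(t,x,0)|\le f$ and that \eqref{lip} holds
with $g=f^{1/q'}$, where $f$ satisfies \eqref{F}. If $u,v\in\cU_q$ are a subsolution
and a supersolution of \eqref{P} with $u(0)\le v(0)$, then $u\le v$ in $Q_T$.
\end{theorem}

Convex Hamiltonians are a special case.

\begin{corollary}\label{cor}
Let $a=A\xi$, $1\le q<2$ and $q\ne q_0$. Assume that $|H(\xi)|\le c|\xi|^q+f$, where
$f$ satisfies \eqref{F} if $q>q_0$ and $f\in L^1(Q_T)$ if $q<q_0$. Assume also that
$H=H_1+H_2$, with $H_1$ convex in $\xi$ and $H_2$ uniformly Lipschitz in $\xi$. If
$u,v\in\cU_q$ are a subsolution and a supersolution of \eqref{P} with
$u(0)\le v(0)$, then $u\le v$ in $Q_T$.
\end{corollary}

This contains Theorems 2.8 and 2.9 of \cite{LM}. The further hypothesis
$H_2((1-\eps)\xi)\le(1-\eps)H_2(\xi)$ made there is not needed.

\subsection{Assumptions for $2<p<N$}
Now $a=a(x,\xi)$ is independent of $t$ and positively homogeneous of degree $p-1$ in
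$\xi$. As in \cite{LM}, we suppose that there are $c,M>0$ such that, for every
$\eps\in(0,1)$,
\begin{multline}\label{sc}
H(t,x,\xi)-(1-\eps)^{p-1}H\Big((1-\eps)^{p-2}t,x,\frac\eta{1-\eps}\Big)\\
\le c\,\eps^{1-q}|\xi-\eta|^q
+c\,|\xi-\eta|\big(|\xi|^{\frac{p-2}2}+|\eta|^{\frac{p-2}2}\big)+\eps M .
\end{multline}

\begin{theorem}\label{D}
Let $2<p<N$, $p-1<q<p$ and $q\ne q_0$. Let $a$ be as above and assume \eqref{sc}. If
$u,v\in\cU_q$ are a subsolution and a supersolution of \eqref{P}, $u(0)\le v(0)$,
and $u(0)$ is bounded above, then $u\le v$ in $Q_T$.
\end{theorem}

For $a=A(x)|\xi|^{p-2}\xi$ this gives Theorems 2.13 and 2.14 of \cite{LM}, with no
need for their growth condition on $H$.

\begin{remark}
(i) The general assumption \eqref{mon} is not repeated in those two statements of
\cite{LM}, but it is used in their proofs. It does not follow from the ellipticity
of $A$, and the statements are false if it is simply omitted. See Appendix \ref{app}.

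(ii) Conditions \eqref{lip} and \eqref{sc} persist when $q$ is increased, after
adding a constant to $g$ or to $M$. So the value $q=q_0$ is handled by applying the
theorems with a slightly larger exponent.
\end{remark}

\section{Notation and basic tools}\label{sec:tools}

The letter $C$ denotes constants that may change from line to line. For $1\le s<N$,
$y\in L^s(0,t;W^{1,s}_0(\Omega))$ and $h\ge0$, the inequalities of H\"older and
Sobolev give
\begin{equation}\label{GN}
\iint_{Q_t}|y|^s\,h^{s/N}\le
C\Big(\sup_{(0,t)}\int_\Omega h\Big)^{s/N}\iint_{Q_t}|\nabla y|^s .
\end{equation}
This also holds for $y=w_+^\gamma$, with
$\nabla y=\gamma w^{\gamma-1}\chi_{\{w>0\}}\nabla w$, whenever $\gamma>0$ and
$w_+\in L^1(0,t;W^{1,1}_0(\Omega))$. To see it, apply Sobolev's inequality to
$(T_j(w_+)^\gamma-1/j)_+$ and let $j\to\infty$.

We first recall the integrability of functions in $\cU_q$. The argument is standard,
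see \cite{BDGO,LM}.

\begin{lemma}\label{int}
Let $u\in\cU_q$ be as in Definition \ref{def}.
\begin{itemize}
\item[(i)] If $q>q_0$, then $u\in L^\rho(Q_T)$ and
$|\nabla u|\in L^{\min\{\mu,p\}}(Q_T)$, where
\[
\rho=\sigma-1+\kappa,\qquad \mu=(p-q)\rho=N(q-p+1)+2q-p .
\]
Moreover $\mu>q$, and $\mu\le p$ if $\sigma\le2$.
\item[(ii)] If $q<q_0$, then $u\in L^\rho(Q_T)$ for all $\rho<p-1+\frac pN$, and
$|\nabla u|\in L^\mu(Q_T)$ for all $\mu<q_0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $u\in L^\infty(0,T;L^\varsigma(\Omega))$ and
$(1+|u|)^{\tau-2}|\nabla u|^p\in L^1(Q_T)$ for some $\tau>2-p$. Use \eqref{GN} with
$s=p$, $y=(1+|T_j(u)|)^{(\tau+p-2)/p}-1$ and $h=|u|^\varsigma$, and let
$j\to\infty$. This gives $u\in L^\rho(Q_T)$ with $\rho=\tau+p-2+p\varsigma/N$. If
$\tau\ge2$, then $|\nabla u|\in L^p(Q_T)$. If $\tau<2$, Young's inequality gives
\[
|\nabla u|^\mu\le(1+|u|)^{\tau-2}|\nabla u|^p+(1+|u|)^\rho,\qquad
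\mu=\frac{p\rho}{\rho+2-\tau}.
\]
For (i) take $\tau=\varsigma=\sigma$, and note that $\mu=q+(\sigma-1)(p-q)$. For
(ii) take $\varsigma=1$ and any $\tau\in(2-p,1)$, which is allowed by summing
\eqref{E} over $n=2^j$, and let $\tau\to1$.
\end{proof}

In particular, in each of our theorems $u$ and $v$ belong to
$L^1(0,T;W^{1,1}_0(\Omega))$. Next comes the usual chain rule in time. Here and
below, $\Phi(s)=\int_0^s\phi$.

\begin{lemma}\label{chain}
Let $U\in L^\infty(Q_T)\cap L^p(0,T;W^{1,p}(\Omega))\cap C([0,T];L^1(\Omega))$
satisfy $U_t\le\dv B+G$ in $\mathcal D'(Q_T)$, with $B\in L^{p'}(Q_T)^N$ and
$G\in L^1(Q_T)$. Let $\phi\ge0$ be Lipschitz. Then
\begin{equation}\label{ch1}
\Phi(U)_t\le\dv(\phi(U)B)-B\cdot\nabla\phi(U)+G\phi(U)
\qquad\text{in }\mathcal D'(Q_T).
\end{equation}
If also $U_+\in L^p(0,T;W_0^{1,p}(\Omega))$, $U(0)\le0$ and $\phi=0$ on
$(-\infty,0]$, then for every $t$
\begin{equation}\label{ch2}
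\int_\Omega\Phi(U(t))+\iint_{Q_t}B\cdot\nabla\phi(U)\le\iint_{Q_t}G\phi(U).
\end{equation}
\end{lemma}

\begin{proof}
The averages $U^h(t)=\frac1h\int_t^{t+h}U$ satisfy
$\int_\Omega(U^h_t\varphi+B^h\cdot\nabla\varphi)\le\int_\Omega G^h\varphi$ for all
$0\le\varphi\in W^{1,p}_0(\Omega)\cap L^\infty(\Omega)$. For \eqref{ch1} take
$\varphi=\phi(U^h)\zeta$ with $0\le\zeta\in C_c^\infty(Q_T)$. For \eqref{ch2} take
$\varphi=\phi(U^h)$, which is admissible because $(U^h)_+\le(U_+)^h$. Integrate in
time and let $h\to0$. We have $U^h\to U$ in $L^1(\Omega)$ locally uniformly on
$[0,T)$, $B^h\to B$ in $L^{p'}$ and $G^h\to G$ in $L^1$, while
$\phi(U^h)\to\phi(U)$ boundedly in measure and weakly in $L^p(W^{1,p})$. This proves
both inequalities, the case $t=T$ following by continuity.
\end{proof}

The following estimate is the main tool. Neither of its sides is assumed to be
finite.

\begin{proposition}\label{key}
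Let $u$ be a subsolution and $v$ a supersolution, with right hand sides
$h_1,h_2\in L^1(Q_T)$, both satisfying \eqref{E}. Given $k_0,k_1\ge0$, set
\[
w=u-v-k_0-k_1t,\qquad D=(a(\nabla u)-a(\nabla v))\cdot(\nabla u-\nabla v),\qquad
R=h_1-h_2-k_1 .
\]
Assume that $w(0)\le0$ and that, for some $\nu\ge1$ and some measurable $K\ge0$,
\begin{equation}\label{young}
R\le\delta D+K(\delta^{-1}+\delta^{-\nu})\qquad\text{a.e., for all }\delta>0 .
\end{equation}
Then, for every $\tau>1$ and $t\le T$,
\begin{equation}\label{energy}
\sup_{(0,t)}\int_\Omega w_+^\tau+\iint_{Q_t\cap\{w>0\}}w^{\tau-2}D
\le C(\tau,\nu)\iint_{Q_t}K\,\big(w_+^\tau+w_+^{\tau-1+\nu}\big).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1.} We claim that
\begin{equation}\label{kato}
\int_\Omega\Phi(w(t))+\iint_{Q_t}\phi'(w)D\le\iint_{Q_t}R\,\phi(w)
\end{equation}
for every bounded, nondecreasing, Lipschitz $\phi$ vanishing on $(-\infty,0]$. The
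function
\[
e(n)=\iint_{\{|u|<n\}}a(\nabla u)\cdot\nabla u
+\iint_{\{|v|<n\}}a(\nabla v)\cdot\nabla v
\]
is nondecreasing, and $e(2n)-e(n)=o(n)$ by \eqref{gro} and \eqref{E}. Hence
$e'(n)\to0$ along some sequence of real numbers $n\to\infty$. Fix such an $n$. Let
$S(0)=0$, and let $S'$ be equal to $1$ on $[-n,n]$, to $0$ outside
$[-n-\eps,n+\eps]$, and affine in between. Subtract the inequalities \eqref{ren} for
$u$ and $v$, and apply \eqref{ch2} to $U=S(u)-S(v)-k_0-k_1t$. Here $U(0)\le0$
because $0\le S'\le1$. The terms containing $S''$ contribute at most
$\|\phi\|_\infty(e(n+\eps)-e(n))/\eps$.

Let $\eps\to0$ and write $w_n=T_n(u)-T_n(v)-k_0-k_1t$. Then
$S'(u)a(\nabla u)\to a(\nabla T_n(u))$ in $L^{p'}$, the same holds for $v$, and
$\nabla\phi(U)\rightharpoonup\nabla\phi(w_n)$ in $L^p$. Therefore
\begin{multline*}
\int_\Omega\Phi(w_n(t))
+\iint_{Q_t}\phi'(w_n)\big(a(\nabla T_n(u))-a(\nabla T_n(v))\big)\cdot\nabla w_n\\
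\le\iint_{Q_t}\big(h_1\chi_{\{|u|\le n\}}-h_2\chi_{\{|v|\le n\}}-k_1\big)\phi(w_n)
+\|\phi\|_\infty\,e'(n).
\end{multline*}
Both integrands on the left are nonnegative. Fatou's lemma and dominated convergence
give \eqref{kato} as $n\to\infty$.

Replacing $\phi'$ by $\min\{\phi',i\}$ and letting $i\to\infty$, we extend
\eqref{kato} to bounded, nondecreasing, absolutely continuous $\phi$ vanishing on
$(-\infty,0]$. Since $R\in L^1(Q_T)$, all its terms are finite.

\emph{Step 2.} Let $\eta=(\tau-1)/\nu$. For $j\ge1$ and $s>0$ put
\[
\phi_j(s)=\big(s^{-\eta}+1/j\big)^{-\nu},\qquad\text{so that}\qquad
\phi_j'=(\tau-1)\,s^{-\eta-1}\phi_j^{1+1/\nu},
\]
and let $\phi_j=0$ on $(-\infty,0]$. Each $\phi_j$ is bounded. As $j\to\infty$ we
have $\phi_j\uparrow s^{\tau-1}$ and $\phi_j'\uparrow(\tau-1)s^{\tau-2}$. Moreover
\[
\phi_j\,(\phi_j/\phi_j')^\nu=Cs^{\tau-1+\nu},\qquad
\phi_j\,(\phi_j/\phi_j')=Cs^{\eta+1}\phi_j^{1-1/\nu}\le Cs^\tau,
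\]
with $C$ independent of $j$. On $\{w>0\}$, use \eqref{young} with
$\delta=\phi_j'(w)/(2\phi_j(w))$ to get
\[
R\,\phi_j(w)\le\tfrac12\phi_j'(w)D+CK\big(w^\tau+w^{\tau-1+\nu}\big).
\]
Insert this in \eqref{kato} and absorb the term containing $D$, which is finite.
Monotone convergence as $j\to\infty$ gives \eqref{energy}.
\end{proof}

In Theorems \ref{A} and \ref{B} it is enough to prove that $u\le v$ on some interval
$[0,t]$ with $t>0$. Indeed, the set of times at which $u\le v$ is closed, by
continuity in $L^1(\Omega)$, and the hypotheses are preserved if the initial time is
moved forward. Note here that \eqref{C} and Fatou's lemma give
$v(t)\in L^\sigma(\Omega)$ for every $t$.

\section{Proofs in the case $1<p\le2$}\label{sec:sing}

\begin{proof}[Proof of Theorem \ref{A}]
Set $w=u-v$, $W=(|\nabla u|^2+|\nabla v|^2)^{1/2}$ and $b=c(g+2W^{q-1})$. We claim
that there are exponents $\mu,d,\rho$ and $\tau>1$ such that $W\in L^\mu(Q_T)$,
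$b\in L^d(Q_T)$, $w\in L^\rho(Q_T)$ and
\begin{equation}\label{exp}
\frac{N+2}d+\frac{(N+1)(2-p)}\mu\le1,\qquad
\frac2d+\frac{2-p}\mu+\frac\tau\rho\le1 .
\end{equation}
If $q>q_0$, take $\mu$ and $\rho$ from Lemma \ref{int}(i), $d=\mu/(q-1)$ and
$\tau=\sigma$. Both inequalities are then equalities, since
\[
(N+2)(q-1)+(N+1)(2-p)=\mu=2(q-1)+(2-p)+\sigma(p-q).
\]
The same identities, written for $q=q_0$, give equality in \eqref{exp} for
$(\mu,d,\rho,\tau)=(q_0,\frac{q_0}{q_0-1},p-1+\frac pN,1)$. If $q<q_0$, Lemma
\ref{int}(ii) shows that $b\in L^d(Q_T)$ for some $d>\frac{q_0}{q_0-1}$. This makes
both inequalities strict. So we may decrease $\mu$ and $\rho$ and increase $\tau$
slightly, and the claim follows from Lemma \ref{int}(ii).

We use Proposition \ref{key} with $k_0=k_1=0$. By \eqref{mon} and \eqref{lip},
\[
\alpha|\nabla w|^2\le W^{2-p}D,\qquad R\le b|\nabla w|\le(KD)^{1/2},\qquad
K=\alpha^{-1}b^2W^{2-p}.
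\]
Thus \eqref{young} holds with $\nu=1$. Put $y=w_+^{\tau/2}$ and
$I(t)=\iint_{Q_t}Ky^2$, which is finite by the second inequality in \eqref{exp}.
Define $s$ by $\frac2s=1+\frac{2-p}\mu$. Then $1<s<N$, because
$\frac{2-p}\mu\le\frac1{N+1}$ and $p<N$. From \eqref{energy} and H\"older's
inequality,
\[
\sup_{(0,t)}\int_\Omega y^2\le CI(t),\qquad
\|\nabla y\|_{L^s(Q_t)}^2\le
C\|W\|_{L^\mu(Q_T)}^{2-p}\iint_{Q_t\cap\{w>0\}}w^{\tau-2}D\le CI(t).
\]
Hence \eqref{GN} with $h=y^2$ gives
\[
\|y^2\|_{L^{\vartheta}(Q_t)}\le CI(t),\qquad \vartheta=\frac{s(N+2)}{2N}>1 .
\]
The first inequality in \eqref{exp} is equivalent to
$\frac2d+\frac{2-p}\mu\le\frac1{\vartheta'}$, so $K\in L^{\vartheta'}(Q_T)$.
Therefore
\[
I(t)\le C\|K\|_{L^{\vartheta'}(Q_t)}\,I(t),
\]
with $C$ independent of $t$. For small $t$ this forces $I(t)=0$, and then $y=0$ in
$Q_t$.
\end{proof}

\section{Proofs in the case $2\le p<N$}\label{sec:deg}

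\subsection{The case $p=2$}\label{sec:lin}
Write $Lu=\dv(A\nabla u)$. Extend $A$ by the identity, and all data by zero, outside
$\Omega$. We use a pointwise bound here because an energy estimate would not cover
all of \eqref{F}: condition \eqref{C} controls $\iint f|u|^{\sigma-1}$ only if
$\frac Nm\le2+\frac{N-2}\sigma$. We need two classical facts about linear equations.

\smallskip
\emph{The Gaussian bound} \cite{Ar}. There is $C_0$, depending on $N$, $\alpha$ and
$\|A\|_\infty$, with the following property. Let
$\Gamma_t(x)=C_0t^{-N/2}e^{-|x|^2/(C_0t)}$ and
\[
\cS h(t)=\Gamma_t*h,\qquad \cG G(t)=\int_0^t\Gamma_{t-s}*G(s)\,ds .
\]
If $h,G\ge0$ are bounded and compactly supported, then the Cauchy problem
$V_t-LV=G$, $V(0)=h$ has a solution
$V\in L^2(0,T;H^1(\R^N))\cap C([0,T];L^2(\R^N))$, and $0\le V\le\cS h+\cG G$.

\smallskip
\emph{Mixed norm estimates} (see \cite{Gi}). Let $\|\cdot\|_{r,m}$ be the norm of
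$L^r(0,t;L^m(\Omega))$. For finite exponents, and with $C$ independent of $t$,
\begin{align}
\|\cS h\|_{r_2,m_2}&\le C\|h\|_{L^{m_1}}
&&\text{if }1<m_1<\min\{r_2,m_2\},\ \
\tfrac N{m_1}=\tfrac N{m_2}+\tfrac2{r_2},\label{S}\\
\|\cG G\|_{r_2,m_2}&\le C\|G\|_{r_1,m_1}
&&\text{if }1<r_1<r_2,\ 1\le m_1<m_2,\ \
\tfrac N{m_1}+\tfrac2{r_1}=2+\tfrac N{m_2}+\tfrac2{r_2}.\label{G}
\end{align}
Both come from
$\|\Gamma_t*h\|_{L^{m_2}}\le Ct^{-\frac N2(\frac1{m_1}-\frac1{m_2})}\|h\|_{L^{m_1}}$,
the first by Marcinkiewicz interpolation and the second by the
Hardy--Littlewood--Sobolev inequality in time.

\begin{lemma}\label{lin}
Let $Y\in L^\infty(Q_T)\cap L^2(0,T;H^1_0(\Omega))\cap C([0,T];L^1(\Omega))$ satisfy
$Y_t-LY\le G\in L^1(Q_T)$. Then, for every $k>0$,
\[
Y\le k+\cS\big(Y_+(0)\big)+\cG\big(G_+\chi_{\{Y>k\}}\big).
\]
\end{lemma}

\begin{proof}
Let $G^*=G_+\chi_{\{Y>k\}}$, and let $V_j$ solve the Cauchy problem with data
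$Y_+(0)$ and $T_j(G^*)$. Apply \eqref{ch2} to $U=Y-V_j-k$ with
$\phi(s)=T_1(s_+/\eps)$, and let $\eps\to0$. Since $\{U>0\}\subset\{Y>k\}$, we get
$\int_\Omega U_+(t)\le\|G^*-T_j(G^*)\|_{L^1(Q_T)}$. Now bound $V_j$ by
$\cS(Y_+(0))+\cG G^*$ and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: the exponents.} Recall that $\kappa=1+2\sigma/N$. Decreasing $r$ and
$m$, we may assume that equality holds in \eqref{F}. Then $m\le\sigma$, and $m\ge1$
gives $r(\kappa-\sigma)\le\kappa-1$. Since $\sigma>1$, we can therefore choose
\[
\bar r>\max\{r,\sigma,\kappa\}\qquad\text{with}\qquad
\bar r(\kappa-\sigma)<\kappa(\kappa-1).
\]
Define $\bar m$ by $\frac N{\bar m}+\frac2{\bar r}=\frac N\sigma$, that is,
$\frac\sigma{\bar m}=1-\frac{\kappa-1}{\bar r}$. Our choice gives
$\max\{\sigma,\kappa\}<\bar m<\infty$. Fix $\theta$ with
$\kappa<\theta<\min\{\bar r,\bar m\}$, and put
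\[
\lambda=\frac\theta\kappa-1>0,\qquad \omega=1+\theta-\kappa\in(1,\theta),\qquad
X_t=L^{\bar r}(0,t;L^{\bar m}(\Omega)).
\]
By \eqref{C} and Sobolev's inequality, $u$ and $v$ lie in
$L^\infty(L^\sigma)\cap L^\sigma(L^{\sigma N/(N-2)})$, hence in $X_T$ by
interpolation. Also $\cS|v(0)|\in X_T$ by \eqref{S}. Finally $\cG f\in X_T$, by
\eqref{G} if $r>1$, and by \eqref{S} and Minkowski's inequality if $r=1$, in which
case $m=\sigma$.

\smallskip
\emph{Step 2: a pointwise bound.} Let $\Lambda\ge1$ and $k>0$. The constants $C$
below are independent of both. Set
\[
y=\Lambda(u-v),\qquad z=y_++|v|,\qquad
\phi(s)=\operatorname{sgn}(s)\big(1-(1+|s|/k)^{-\lambda}\big).
\]
Since $|\nabla u|\le|\nabla v|+|\nabla y|$, the assumptions on $H$ and Young's
inequality give
\begin{equation}\label{HH}
\Lambda|H(\nabla u)-H(\nabla v)|\le C\big(f+|\nabla y|^q+|\nabla v|^q\big),\qquad
|H(\nabla v)|\le C\big(f+|\nabla v|^q\big).
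\end{equation}

Let $S_n(0)=0$ and $S_n'(s)=\min\{1,(2-|s|/n)_+\}$. Put $u_n=S_n(u)$, $v_n=S_n(v)$
and $y_n=\Lambda(u_n-v_n)$. By \eqref{ren},
\[
(u_n)_t-Lu_n\le h_n^u,\qquad (v_n)_t-Lv_n\ge h_n^v,
\]
where $h_n^u=S_n'(u)H(\nabla u)-S_n''(u)A\nabla u\cdot\nabla u$, and likewise for
$v$. By \eqref{E}, $h_n^u$ and $h_n^v$ converge in $L^1(Q_T)$. On
$E_n=\{|u|<n,\ |v|<n\}$ they are equal to $H(\nabla u)$ and $H(\nabla v)$.

Apply \eqref{ch1} to $y_n$ with the function $\phi(s_+)$, and to $-v_n$ with the
function $1+\phi(s)$. Adding the results, we see that
\[
Y_n=\Phi((y_n)_+)+\Phi(v_n)-v_n
\]
satisfies $(Y_n)_t-LY_n\le G_n$, where
\[
G_n=\Lambda(h_n^u-h_n^v)\phi((y_n)_+)-(1-\phi(v_n))h_n^v
-\alpha\phi'((y_n)_+)|\nabla(y_n)_+|^2-\alpha\phi'(v_n)|\nabla v_n|^2 .
\]
Outside $E_n$ we have $G_n\le3\Lambda(|h_n^u|+|h_n^v|)$, so
$(G_n)_+\chi_{Q_T\setminus E_n}\to0$ in $L^1(Q_T)$. On $E_n$ we use \eqref{HH}, the
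bound $|\phi|\le1$, and the fact that $\phi'(s)=\frac\lambda k(1+|s|/k)^{-1-\lambda}$
decreases with $|s|$. By Young's inequality,
\begin{align*}
G_n&\le C\big(f+|\nabla y_+|^q+|\nabla v|^q\big)
-\alpha\phi'(z)\big(|\nabla y_+|^2+|\nabla v|^2\big)\\
&\le Cf+C\phi'(z)^{-\kappa}\le Cf+Ck^\kappa(1+z/k)^\theta .
\end{align*}
On $E_n$ we also have $Y_n\le2z$. So on $E_n\cap\{Y_n>2k\}$ we have $z>k$, and hence
$G_n\le Cf+Ck^{\kappa-\theta}z^\theta$. Moreover $Y_n(0)\le2|v(0)|$, since
$y_n(0)\le0$.

Apply Lemma \ref{lin} at the level $2k$ and let $n\to\infty$. As $\cG$ is bounded on
$L^1(Q_T)$,
\[
\Phi(y_+)+\Phi(v)-v\le2k+2\cS|v(0)|+C\cG f+Ck^{\kappa-\theta}\cG(z^\theta)
\qquad\text{a.e.}
\]
The left hand side is at least $(1-2^{-\lambda})(y_+-k)-|v|$. Consequently
\[
z\le Z+C\big(k+k^{\kappa-\theta}\cG(z^\theta)\big),\qquad
Z=C\big(|v|+\cS|v(0)|+\cG f\big)\in X_T .
\]
Outside a null set this holds for all rational $k>0$, and so for all $k>0$.
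Minimizing over $k$ at each point, we obtain
\begin{equation}\label{pw}
z\le Z+C\big(\cG(z^\theta)\big)^{1/\omega}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} Estimate \eqref{G} applies with
$(r_1,m_1)=(\bar r/\theta,\bar m/\theta)$ and
$(r_2,m_2)=(\bar r/\omega,\bar m/\omega)$, because $(\theta-\omega)N/\sigma=2$.
Thus, by \eqref{pw}, the continuous function
$J(\Lambda)=\|\Lambda(u-v)_++|v|\|_{X_t}$ satisfies
\[
J(\Lambda)\le\|Z\|_{X_t}+CJ(\Lambda)^{\theta/\omega}\qquad\text{for all }\Lambda\ge1,
\]
with $C$ independent of $t$. Since $\theta>\omega$, we can fix $\delta>0$ with
$C\delta^{\theta/\omega}\le\delta/2$. Take $t$ so small that $\|Z\|_{X_t}<\delta/2$
and $J(1)<\delta$. Then $J$ never takes the value $\delta$, so $J(\Lambda)<\delta$
for all $\Lambda\ge1$. This is possible only if $u\le v$ in $Q_t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $h(\xi)=H_1(\xi)+H_2(0)$ is convex, and $|h(\xi)|\le C(|\xi|^q+1+f)$.
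Let $\varrho=|\xi|+|\eta|+(1+f)^{1/q}$. Then $|h|\le C\varrho^q$ on the ball
$B_{2\varrho}$, so by convexity $h$ is Lipschitz on $B_\varrho$ with constant
$C\varrho^{q-1}$. Hence $H$ satisfies \eqref{lip} with $g=(1+f)^{1/q'}$. If $q>q_0$,
apply Theorem \ref{B} with $1+f$ in place of $f$. If $q<q_0$, then
$g\in L^{q'}(Q_T)$ with $q'>N+2$, and Theorem \ref{A} applies.
\end{proof}

\subsection{The case $2<p<N$}

\begin{proof}[Proof of Theorem \ref{D}]
Fix $\eps\in(0,1)$; constants may now depend on $\eps$. Let $M_0\ge0$ be an upper
bound for $u(0)$, and set
\[
v^\eps(t,x)=(1-\eps)\,v\big((1-\eps)^{p-2}t,x\big),\qquad
w=u-v^\eps-\eps M_0-\eps Mt .
\]
Then $v^\eps\in\cU_q$. By the homogeneity of $a$, it is a supersolution with right
hand side
\[
(1-\eps)^{p-1}H\big((1-\eps)^{p-2}t,x,\nabla v^\eps/(1-\eps)\big).
\]
Also $w(0)\le\eps u(0)-\eps M_0\le0$. We apply Proposition \ref{key} to $u$ and
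$v^\eps$, with $k_0=\eps M_0$ and $k_1=\eps M$. By \eqref{mon} and \eqref{sc},
\[
|\nabla w|^p\le CD,\qquad R\le C\big(D^{q/p}+D^{1/2}\big).
\]
So \eqref{young} holds with $\nu=\kappa>1$ and constant $K$.

Take $\tau=\sigma$ if $q>q_0$, and $\tau\in(1,1+p(1-\sigma)/N)$ if $q<q_0$. In both
cases $\tau\ge\sigma>0$, and by Lemma \ref{int}
\[
I(t)=\iint_{Q_t}w_+^\rho<\infty,\qquad\text{where}\quad
\rho=\tau-1+\kappa=\tau+p-2+\frac{p\sigma}N>\tau .
\]
Gronwall's lemma removes the term $\iint w_+^\tau$ from the right hand side of
\eqref{energy}, and leaves
\[
\sup_{(0,t)}\int_\Omega w_+^\tau
+\iint_{Q_t\cap\{w>0\}}w^{\tau-2}|\nabla w|^p\le CI(t).
\]
Use \eqref{GN} with $s=p$, $y=w_+^{(\tau+p-2)/p}$ and $h=w_+^\sigma$. Since
$\int_\Omega w_+^\sigma\le C(\int_\Omega w_+^\tau)^{\sigma/\tau}$, we get
\[
I(t)\le C\,I(t)^{1+\frac{p\sigma}{N\tau}}\qquad\text{for }0\le t\le T .
\]
The function $I$ is continuous and $I(0)=0$, so $I\equiv0$. Thus
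$u\le v^\eps+\eps(M_0+Mt)$. As $\eps\to0$ we have $v^\eps\to v$ in
$C([0,T];L^1(\Omega))$, and therefore $u\le v$.
\end{proof}

\appendix
\section{The role of monotonicity for $p>2$}\label{app}

We show that comparison can fail for $a(\xi)=A|\xi|^{p-2}\xi$ with $2<p<N$, even if
$A$ is a constant positive definite matrix and $u,v$ are smooth. Let
\[
A=\operatorname{diag}(k^2,1,\dots,1),\qquad \xi_0=(-1,1,0,\dots,0),\qquad
e=(1/k,1,0,\dots,0).
\]
The map $a$ is of class $C^1$, and for large $k$
\[
Da(\xi_0)e\cdot e=|\xi_0|^{p-2}\Big(2-(p-2)\frac{(k-1)^2}{2k}\Big)<0 .
\]
Let $\Omega$ be the unit ball, and let $\zeta\in C_c^\infty(\Omega)$ satisfy
$0\le\zeta\le1$ and $\zeta=1$ near the origin. Define
\[
v_0=\zeta\,\xi_0\cdot x,\qquad
u_0=v_0-\zeta\,(e\cdot x)^2-(1-\zeta)(1-|x|^2)\le v_0 .
\]
The function $F=\dv a(\nabla u_0)-\dv a(\nabla v_0)$ is continuous on
$\overline\Omega$. We have $F(0)=-2Da(\xi_0)e\cdot e>0$, and near $\partial\Omega$
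\[
F=2^{p-1}|x|^{p-2}\big(\operatorname{tr}A+(p-2)|x|^{-2}Ax\cdot x\big)>0 .
\]
So there is $\psi\in C_c^\infty(\Omega)$ with $\psi(0)>0$ and $\psi<F$ on
$\overline\Omega$.

Take $H=H(x)=-\dv a(\nabla v_0)$. This function is bounded, so it satisfies
\eqref{sc} and the growth conditions of \cite{LM}. The function $v=v_0$ is a
stationary solution of \eqref{P}. For $u=u_0+t\psi$ we have
\[
u_t-\dv a(\nabla u)-H\longrightarrow\psi-F<0\qquad\text{uniformly as }t\to0,
\]
so $u$ is a subsolution if $T$ is small. Both functions vanish on $\partial\Omega$
and $u(0)\le v(0)$. Nevertheless $u(t,0)-v(t,0)=t\psi(0)>0$ for $t>0$.

\end{document}
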